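\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}{Lemma}[section]
 \newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title[A short proof of explicit Andr\'e--Oort for $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$]{A short proof of the explicit Andr\'e--Oort theorem for $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Paulin's explicit bounds for the points of a plane curve whose coordinates are a singular modulus and a root of unity.
All the bounds come from one family of automorphisms of $\C$, which we construct using dual isogenies.
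The argument also improves the bound for the discriminant.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Statements of Andr\'e--Oort type predict that a curve contains only finitely many special points, unless it has a special component.
For products of modular curves and multiplicative groups this was proved, ineffectively, by Pila \cite{Pila}.
For a product of two modular curves there are effective proofs by K\"uhne \cite{Kuehne} and by Bilu, Masser and Zannier \cite{BMZ}.

Answering a question of Corvaja, Paulin \cite{Paulin1} obtained an explicit result for curves in $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$.
His proof bounds the intersection of a ring class field with a cyclotomic field, using the generalized dihedral Galois group of the former and Gauss sums in the latter.
To reach the final inequalities it also uses the explicit prime number estimates of Rosser--Schoenfeld and Robin, some case by case calculations, and a bound for the height of a product of polynomials.
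In \cite{Paulin2} he gave a second proof, based on logarithmic forms, which leads to weaker bounds.
More recently Fowler \cite{Fowler} has treated linear relations between several powers of singular moduli and roots of unity.

Here we prove the main theorem of \cite{Paulin1} in full, with a better bound for the discriminant, and without the tools just listed.
Let $(\alpha,\lambda)$ be a special point of the curve $F(X,Y)=0$.
After a conjugation, a short argument with dual isogenies gives automorphisms of $\C$ which fix $\alpha$ and send $\lambda$ to $\lambda^{\pm k^2}$, for every $k$ prime to the order of $\lambda$.
We use them twice.
They produce many roots of the conjugates of $F(\alpha,Y)$, which bounds the order of $\lambda$.
They also produce many conjugates of $F(X,\lambda)$ with the same large root $\alpha$, which bounds the discriminant.
No reduction to curves over $\Q$ is needed, and Stirling's inequality takes the place of the prime number estimates.
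From the theory of complex multiplication we quote only that singular moduli of equal discriminant are conjugate, a fact that both earlier proofs use as well.

Several ideas are taken from \cite{Paulin1}: passing to the $j$-invariant of an order, exploiting that this number is real and large, comparing the degree of $\lambda$ over $\Q(\alpha)$ with $\deg_Y F$, and the division into cases in Lemma \ref{lemma:product}.
The conclusion of Proposition \ref{prop:automorphisms} is also known, as a consequence of the dihedral structure of ring class fields (see \cite{Paulin1} and \cite[\S 2.2.1]{BGT}).
Our proof of it rests on the classical relation between ideal classes and the degree form on $\Hom(E,E')$, for which see e.g.\ Kani \cite{Kani}.

Section \ref{sec:Results} contains the statements, section \ref{sec:Prelim} the construction of the automorphisms and three elementary lemmas, and section \ref{sec:Proofs} the proofs of the theorems.

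\section{Results} \label{sec:Results}

A singular modulus is the $j$-invariant of a complex elliptic curve whose endomorphism ring is an imaginary quadratic order.
Its discriminant is the discriminant of this order.
A point $(\alpha,\lambda)$ of $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$ is special if $\alpha$ is a singular modulus and $\lambda$ is a root of unity.
The qualitative form of Paulin's theorem reads as follows.

\begin{theorem} \label{thm:qualitative}
A closed algebraic curve in $\mathbb{P}^1(\C) \times \mathbb{G}_m(\C)$, defined over a number field, has infinitely many special points if and only if one of its components is a line $\mathbb{P}^1(\C) \times \{\lambda\}$ with $\lambda$ a root of unity, or a line $\{\alpha\} \times \mathbb{G}_m(\C)$ with $\alpha$ a singular modulus.
\end{theorem}

For the explicit form, fix a number field $K \subseteq \C$ of degree $d$ and a nonconstant $F \in K[X,Y]$.
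Assume that the curve $F=0$ contains no horizontal or vertical line, that is, $F(X,b)$ and $F(b,Y)$ are nonzero polynomials for all $b \in \C$.
The degrees $\delta_1 = \deg_X F$ and $\delta_2 = \deg_Y F$ are then positive.
We write $h(F)$ for the height of $F$, recalled in section \ref{sec:Prelim}.

As usual, $\varphi$ is Euler's function and $\omega(N)$ counts the distinct primes dividing $N$.
Put $c_1(N) = 1$ if $N \equiv 2 \pmod 4$, put $c_1(N) = -1$ if $8 \mid N$, and put $c_1(N)=0$ otherwise.
Put $c_2(N) = 1$ if $N$ is divisible by $4$ or by a prime congruent to $3$ modulo $4$, and $c_2(N)=0$ otherwise.
Thus $c_1(N) + c_2(N) \ge 0$.

\begin{theorem} \label{thm:explicit}
Let $(\alpha,\lambda)$ be a special point with $F(\alpha,\lambda)=0$.
Let $\Delta$ be the discriminant of $\alpha$, let $N$ be the order of $\lambda$, and let $a = \max(8, d\delta_2)$.
Then
\begin{gather}
\frac{\varphi(N)}{2^{\omega(N)}} \le \frac{\varphi(N)}{2^{\omega(N)-c_1(N)-c_2(N)}} \le d\delta_2, \label{eq:phi} \\
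N < a^{1+\frac{2}{\log \log a}}, \label{eq:N} \\
|\Delta| < a^{\frac{4}{\log \log a}} \, d^2 \bigl(h(F) + \log(\delta_2+1)\bigr)^2. \label{eq:Delta}
\end{gather}
In particular
\begin{equation} \label{eq:Delta-Paulin}
|\Delta| < a^{2+\frac{5}{\log \log a}} \bigl(d h(F) + (d-1)(\delta_1 + \delta_2) \log 2 + 1\bigr)^2.
\end{equation}
\end{theorem}

The inequalities \eqref{eq:phi}, \eqref{eq:N} and \eqref{eq:Delta-Paulin} make up the main theorem of \cite{Paulin1}, where \eqref{eq:phi} is also shown to be optimal for $K=\Q$.
The stronger bound \eqref{eq:Delta} does not involve $\delta_1$, and for fixed $d$ and $h(F)$ it grows more slowly than any positive power of $\delta_2$.

\section{Preliminaries} \label{sec:Prelim}

Let $P$ be a nonzero polynomial over a number field $M$.
For a place $v$ of $M$, let $|P|_v$ be the largest $v$-adic absolute value of a coefficient of $P$, where $|\cdot|_v$ extends the usual real or $p$-adic absolute value of $\Q$.
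The height of $P$ is
\[
h(P) = \frac{1}{[M:\Q]} \sum_v [M_v:\Q_v] \log |P|_v .
\]
It does not change if we enlarge $M$ or multiply $P$ by an element of $M^{\times}$.
Write $\|\cdot\|$ for the largest modulus of a coefficient of a complex polynomial.
If $P \in M[X]$ is monic, then $|P|_v \ge 1$ for every $v$, so
\begin{equation} \label{eq:height}
\sum_{\sigma \in \Sigma} \log \|P^{\sigma}\| \le [M:\Q] \, h(P)
\end{equation}
for any set $\Sigma$ of embeddings of $M$ into $\C$.

Let $\OO \subseteq \C$ be an imaginary quadratic order, and let $j(\Lambda)$ denote the $j$-invariant of $\C/\Lambda$ for a lattice $\Lambda$.
We will use the irreducibility of the class equation: the singular moduli with the same discriminant as $\OO$ are algebraic, and they are exactly the conjugates of $j(\OO)$ over $\Q$ (see Theorem 11.1 and Proposition 13.2 in \cite{Cox}).
Recall also that every embedding into $\C$ of a number field $M \subseteq \C$ extends to an automorphism of $\C$.

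For a positive integer $N$ we define
\[
S_N = \{ \pm k^2 : k \in (\Z/N\Z)^{\times} \}.
\]
The next proposition is the main step of the proof.

\begin{proposition} \label{prop:automorphisms}
Let $\alpha = j(\OO)$, and let $\lambda$ be a root of unity of order $N$.
For every $s \in S_N$ there is a $\sigma_s \in \Aut(\C)$ with $\sigma_s(\alpha) = \alpha$ and $\sigma_s(\lambda) = \lambda^s$.
\end{proposition}
\begin{proof}
Let $E$ be an elliptic curve with $E(\C) \cong \C/\OO$.
For $\rho \in \Aut(\C)$ choose a lattice $\Lambda_{\rho}$ with $E^{\rho}(\C) \cong \C/\Lambda_{\rho}$, so that $j(\Lambda_\rho) = \rho(\alpha)$.
The curves $E$ and $E^{\rho}$ have isomorphic endomorphism rings, and $\OO$ is the only subring of $\C$ isomorphic to $\OO$.
Hence $\Lambda_\rho$ is an $\OO$-module, and
\[
\Hom(E,E^{\rho}) \cong \{ z \in \C : z\OO \subseteq \Lambda_{\rho} \} = \Lambda_{\rho}.
\]
The isogeny given by $z \neq 0$ has degree $[\Lambda_\rho : z\OO]$, which is $|z|^2$ times a constant depending only on $\Lambda_\rho$.

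Write $s = \pm k^2$ and choose $\sigma \in \Aut(\C)$ with $\sigma(\lambda) = \lambda^k$.
Applying $\sigma^{-1}$ and then passing to the dual isogeny, we get degree preserving isomorphisms of groups
\[
\Hom(E,E^{\sigma}) \to \Hom(E^{\sigma^{-1}},E) \to \Hom(E,E^{\sigma^{-1}})
\]
(dualizing is additive, involutive and preserves degrees, see Theorem III.6.2 in \cite{Silverman}).
So there is a group isomorphism $\Lambda_{\sigma} \to \Lambda_{\sigma^{-1}}$ which multiplies all lengths by the same constant.
Its $\R$-linear extension is a similarity of the plane, so it is $z \mapsto wz$ or $z \mapsto w\overline{z}$ for some $w \in \C^{\times}$.
Denoting complex conjugation by $\iota$ and taking $j$-invariants, we find that
\[
\sigma^{-1}(\alpha) = \sigma(\alpha) \qquad \textrm{or} \qquad \sigma^{-1}(\alpha) = \iota\sigma(\alpha).
\]
Thus $\sigma^2$ or $\sigma\iota\sigma$ fixes $\alpha$.
These automorphisms send $\lambda$ to $\lambda^{k^2}$ and $\lambda^{-k^2}$ respectively.
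If the sign is wrong we compose with $\iota$, which inverts $\lambda$, and fixes $\alpha$ because $\overline{\OO} = \OO$.
\end{proof}

The following two lemmas relate the size of $S_N$ to $N$.

\begin{lemma} \label{lemma:count}
We have $|S_N| = \varphi(N)/2^{\omega(N)-c_1(N)-c_2(N)}$.
\end{lemma}
\begin{proof}
The congruence $k^2 \equiv 1$ has two solutions modulo an odd prime power, one modulo $2$, two modulo $4$, and four modulo any higher power of $2$.
So it has $2^{\omega(N)-c_1(N)}$ solutions modulo $N$, and this number is the index of the squares in $(\Z/N\Z)^{\times}$.
Adjoining $-1$ doubles the group of squares unless $-1$ is a square modulo $N$, that is, unless $c_2(N)=0$.
\end{proof}

For $a \ge 8$ let $u(a) = a^{2/\log\log a}$.
With $x = \log a > 1$ we have
\begin{equation} \label{eq:u}
u(a) = e^{2x/\log x} \ge e^{2e} > 200.
\end{equation}

\begin{lemma} \label{lemma:product}
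If $a \ge \max(8, |S_N|)$, then $\prod_{p \mid N} \frac{2p}{p-1} < u(a)$.
\end{lemma}
\begin{proof}
Call the product $R$, and let $2 = p_1 < \dotsb < p_n$ be the primes dividing $2N$.
The function $\frac{2p}{p-1}$ is decreasing and greater than $1$.
So if $n \le 5$, then $R \le 4 \cdot 3 \cdot \frac{5}{2} \cdot \frac{7}{3} \cdot \frac{11}{5} = 154$, and we are done by \eqref{eq:u}.

If $n \ge 6$, then $R \le 154 \, (13/6)^{n-5} < 334 \, e^{n-6} < e^n$.
The numbers $(p_i-1)/2$ with $2 \le i \le n$ are distinct positive integers, and none of them is $4$.
Counting the invertible squares modulo $p_2 \dotsm p_n$, and using Stirling's inequality $n! \ge \sqrt{2\pi n}\,(n/e)^n$, we get
\[
a \ge |S_N| \ge \prod_{i=2}^n \frac{p_i-1}{2} \ge \frac{n!}{4} \ge \left(\frac{n}{e}\right)^n.
\]
Let $x = \log a$.
The inequality $t \le e^{t-1}$ at $t = x/n$ now gives $x^n \le (n/e)^n e^x \le e^{2x}$.
Hence $n \le 2x/\log x$, and $R < e^n \le u(a)$.
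\end{proof}

The last lemma is a standard estimate (compare Lemma 1 in \cite{BMZ}).

\begin{lemma} \label{lemma:j}
If $\OO$ has discriminant $\Delta$ and $|\Delta| \ge 9$, then $|j(\OO)| \ge \frac{1}{2} e^{\pi \sqrt{|\Delta|}}$.
\end{lemma}
\begin{proof}
We have $\OO = \Z + \Z\tau$ with $\tau = (\Delta + i\sqrt{|\Delta|})/2$, and $q = e^{2\pi i \tau}$ has modulus $r = e^{-\pi\sqrt{|\Delta|}} < 10^{-4}$.
By Ch.\ VII, \S 4 of \cite{Serre},
\[
q \, j(\OO) = \frac{\bigl(1 + 240 \sum_{n \ge 1} b_n q^n\bigr)^3}{\prod_{n \ge 1} (1-q^n)^{24}}, \qquad \textrm{where } b_n = \sum_{k \mid n} k^3.
\]
Since $b_n \le n^4 \le 16^{n-1}$, the modulus of this is at least $\bigl(1 - \frac{240r}{1-16r}\bigr)^3 e^{-24r/(1-r)} > 0.9^4 > \frac{1}{2}$.
\end{proof}

\section{Proof of the results} \label{sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Applying an automorphism of $\C$ to $K$, $F$, $\alpha$ and $\lambda$ preserves the hypotheses and the numbers $d$, $\delta_1$, $\delta_2$, $h(F)$, $\Delta$, $N$.
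So by the irreducibility of the class equation we may assume that $\alpha = j(\OO)$, where $\OO$ is the order of discriminant $\Delta$.
The automorphisms $\sigma_s$ of Proposition \ref{prop:automorphisms} then turn the equation $F(\alpha,\lambda)=0$ into
\begin{equation} \label{eq:key}
F^{\sigma_s}(\alpha, \lambda^s) = 0 \qquad \textrm{for all } s \in S_N.
\end{equation}

First we read \eqref{eq:key} in the variable $Y$.
As $K$ has $d$ embeddings into $\C$, there are at most $d$ different polynomials $F^{\sigma_s}(\alpha,Y) = (F(\alpha,Y))^{\sigma_s}$.
Each of them is nonzero and has degree at most $\delta_2$, and the numbers $\lambda^s$ are distinct.
Therefore $|S_N| \le d\delta_2$, which gives \eqref{eq:phi} by Lemma \ref{lemma:count}.
Now Lemma \ref{lemma:product} applies.
It shows that $2^{\omega(N)} < u(a)$ and that
\[
N = \frac{\varphi(N)}{2^{\omega(N)}} \prod_{p \mid N} \frac{2p}{p-1} < a \, u(a),
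\]
which is \eqref{eq:N}.

Next we read \eqref{eq:key} in the variable $X$.
The right hand side of \eqref{eq:Delta} exceeds $9$ by \eqref{eq:u}, so we may assume that $|\Delta| \ge 9$.
Let $M = K(\lambda)$, and let $P \in M[X]$ be the nonzero polynomial $F(X,\lambda)$ divided by its leading coefficient.
Since $|\lambda|_v=1$ at every place, the quotient $|F(X,\lambda)|_v / |F|_v$ is at most $\delta_2+1$ for archimedean $v$, and at most $1$ for all other $v$.
Hence
\[
h(P) \le h(F) + \log(\delta_2+1).
\]
By \eqref{eq:key}, each monic polynomial $P^{\sigma_s}$ vanishes at $\alpha$.
Cauchy's bound for the roots gives $|\alpha| \le 1 + \|P^{\sigma_s}\| \le 2\|P^{\sigma_s}\|$, so by Lemma \ref{lemma:j}
\[
\log \|P^{\sigma_s}\| \ge \pi\sqrt{|\Delta|} - \log 4 > \sqrt{|\Delta|}.
\]
The $\sigma_s$ take different values at $\lambda$, so they restrict to $|S_N|$ different embeddings of $M$.
From \eqref{eq:height} and Lemma \ref{lemma:count} we obtain
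\[
\sqrt{|\Delta|} < \frac{[M:\Q]}{|S_N|} \, h(P) \le \frac{d\,\varphi(N)}{|S_N|} \, h(P) \le 2^{\omega(N)} d \bigl(h(F) + \log(\delta_2+1)\bigr).
\]
As $2^{\omega(N)} < u(a)$, this proves \eqref{eq:Delta}.
Finally $d \log(\delta_2+1) \le d\delta_2 \le a$, so $d(h(F) + \log(\delta_2+1)) \le a(dh(F)+1)$, and \eqref{eq:Delta-Paulin} follows from \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qualitative}]
The lines named in the theorem have infinitely many special points, and the remaining horizontal and vertical lines have none.
Any other irreducible component of the curve is given, away from $X=\infty$, by a polynomial over a number field to which Theorem \ref{thm:explicit} applies.
So $N$ and $|\Delta|$ are bounded on its special points.
There are only finitely many roots of unity of a given order and finitely many singular moduli of a given discriminant, so such a component has finitely many special points.
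\end{proof}

\end{document}
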